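# Nearby cycles for local models of covering groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

To a reductive group $G$ and a parahoric subgroup $K$ one attaches an ind-scheme $M$ over the integers of a local field $F$. In this family the affine Grassmannian of $G$ degenerates to the flag variety $G(\mathbb F_q((u)))/K$. The local models of Shimura varieties are closed subschemes of $M$. A dominant coweight $\lambda$ gives an intersection complex $\mathcal A_\lambda$ on the generic fibre, and for split $G$ Kottwitz predicted that
$$\mathrm{Tr}^{ss}(\mathrm{Fr}_q,\mathrm R\Psi(\mathcal A_\lambda))=(-1)^{2\langle\rho,\lambda\rangle}\sum_{\lambda'\le\lambda}m_\lambda(\lambda')\,z_{\lambda'}.\tag{1}$$
Here the $z_{\lambda'}$ are Bernstein's central functions, and the $m_\lambda(\lambda')$ are weight multiplicities of the dual group.

Haines and Ngô [HN] proved (1) for $\mathrm{GL}(d)$ and $\mathrm{GSp}(2d)$ at Iwahori level. Gaitsgory [G] had treated split groups in equal characteristic. Further cases are due to Rostami [Ro], Pappas and Zhu [PZ] and Levin [L]. The parahoric test function conjecture, which extends (1) to ramified groups, was proved by Haines and Richarz [HR] for tame $p$-adic groups and for all groups in equal characteristic. Anschütz, Gleason, Lourenço and Richarz [AGLR] proved it for all $p$-adic groups, using $v$-sheaf local models.

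All these results concern linear groups. A finite central extension $\tilde G$ of $G(\mathbb F_q((u)))$, for instance a Brylinski–Deligne cover [BD], has a Hecke algebra $\mathcal H$ of genuine functions and a dual group $\hat G$ of its own [S, Mc, W]. Geometrically the cover is a gerbe on $M$. The intersection complexes $\mathcal A_\lambda$ twisted by this gerbe correspond to the irreducible representations $V_\lambda$ of $\hat G$ [FL, Re, Z2].

Dhillon, Li, Yun and Zhu [DLYZ] have described the twisted Hecke category of the special fibre by Soergel bimodules. Monodromic central sheaves, without a cover, are studied in [DT]. As far as we know, the trace of Frobenius on the nearby cycles of the twisted $\mathcal A_\lambda$ has not been computed. That is the aim of this article.

**Main Theorem.** *Let $G$ be any connected reductive group, tamely ramified if $F$ has characteristic zero. Let $\tilde G$ be the cover defined by a level (Definition 1) on a parahoric model of $G$. Let $\gamma$ be any lift of Frobenius fixing $\lambda$, and put $\tau^\gamma_\lambda=\mathrm{Tr}(\gamma,\mathrm R\Psi(\mathcal A_\lambda))$.*

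1. *The function $\tau_\lambda^\gamma$ is central in $\mathcal H$.*
2. *If $G$ is quasi-split, $\tau^\gamma_\lambda$ acts on the $K$-fixed vectors of a genuine principal series $\mathrm{Ind}(\sigma)$ by the scalar*
$$(-1)^{2\langle\rho,\lambda\rangle}\,\mathrm{Tr}(s_\sigma(\gamma),V_\lambda),$$
*where $s_\sigma(\gamma)$ is the parameter of $\sigma$ in the $L$-group of the cover.*
3. *If $G$ is split and $K$ is an Iwahori subgroup, then*
$$\tau^\gamma_\lambda=(-1)^{2\langle\rho,\lambda\rangle}\sum_\nu m_\lambda(\nu)\,\theta_{e_\nu(\gamma)}.$$

In the last formula, $m_\lambda(\nu)$ is a weight multiplicity of $\hat G$, the $\theta$ are Bernstein elements of $\mathcal H$, and the $e_\nu(\gamma)$ are explicit elements of the covering torus. The precise statements are Theorems 6 and 7. Corollary 8 gives the semi-simple trace, and it reduces to (1) when the level is trivial.

The theorem applies to every Brylinski–Deligne cover, of any degree, with every genuine depth zero character of an Iwahori subgroup (Lemma 2). For example, for the metaplectic double cover of $\mathrm{Sp}(2d)$ the multiplicities are those of $\mathrm{Sp}(2d)$, in place of $\mathrm{SO}(2d+1)$.

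The result has two limits. If $G$ is not quasi-split, we prove that a Satake parameter exists and we reduce the computation to a minimal Levi subgroup, but we do not evaluate the parameter in closed form. Wildly ramified groups are treated only in equal characteristic.

As in [AB] and [HR], we use the commutation of nearby cycles with hyperbolic localization [Ri]. To apply it to twisted sheaves, we trivialize the gerbe on an equivariant neighbourhood of each fixed point. We then compute the action of $\tau_\lambda^\gamma$ on the universal principal series, in the spirit of [HKP]. This gives centrality and the formula at once, with no prior knowledge of the centre of $\mathcal H$. The roots of unity in the split formula come from a calculation in rank one.

## 2. Twisted local models

### 2.1 Some definitions

Let $\mathcal O$ be the ring of integers of $F$, $\varpi$ a uniformizer, and $k=\mathbb F_q$ the residue field, of characteristic $p$. Put $S=\mathrm{Spec}\,\mathcal O=\{\eta,s\}$ and $F_0=k((u))$. Fix a prime $\ell\ne p$, a square root of $q$ in $\bar{\mathbb Q}_\ell$, and a finite subgroup $A\subset\bar{\mathbb Q}_\ell^\times$ of order prime to $p$.

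Let $C$ be an affine étale neighbourhood, with residue field $k$, of the point $u=\varpi=0$ of $\mathrm{Spec}\,\mathcal O[u]$. We shrink it when convenient. Put $t=u-\varpi$. The equations $u=0$ and $t=0$ define two sections $Z_0$ and $Z_1$ of $C\to S$, which meet only over $s$. Put $C^\circ=C-Z_0$.

Let $\mathcal G$ be a smooth affine group scheme over $C$ of one of the following two kinds.

(a) $F=k((\varpi))$, and $\mathcal G$ is obtained by spreading out a parahoric model of an arbitrary connected reductive $F_0$-group and extending scalars from $k$ to $\mathcal O$ [HR, §5].

(b) $F$ is $p$-adic, and $\mathcal G$ is the group scheme of [PZ] attached to a parahoric subgroup of a tamely ramified group.

Over $C^\circ$ it is a reductive group $G$, and $K=\mathcal G(k[[u]])$ is parahoric in $G(F_0)$. For an $\mathcal O$-algebra $R$, let $M(R)$ be the set of $\mathcal G$-torsors on $C_R$ trivialized off $Z_1$. We use the following facts; see [PZ] and [HR, §5].

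**(F1)** $M$ is ind-projective over $S$. Its generic fibre is an affine Grassmannian, and $M(k)=G(F_0)/K$. The group of arcs of $\mathcal G$ along $Z_1$ acts on each bounded invariant part through a smooth quotient.

**(F2)** $\mathcal G$ contains a split torus $\mathcal D$ which is maximal split over $F_0$. Its cocharacters act Zariski locally linearly on $M$. Its centralizer $\mathcal L$ is again of type (a) or (b), and gives a minimal Levi subgroup $L$ over $F_0$. The group $L_0=K\cap L(F_0)$ is the Iwahori subgroup of $L$. The restriction $\mathcal L|_{Z_0}$ has connected solvable fibres, and contains an $\mathcal O$-torus $\mathbb T$ which is maximal in both. If $K$ is an Iwahori subgroup, the same holds for $\mathcal G|_{Z_0}$.

**(F3)** Each element of the Iwahori–Weyl group $\mathrm{Norm}(\mathcal D)(F_0)/L_0$ has a representative $g\in G(C^\circ)$ normalizing $\mathcal D$ and $\mathcal L$.

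In case (a), (F3) follows from henselian approximation. In case (b), first pass to the strict henselization of $\mathcal O$. Translations are then represented by norms of elements $\nu(u^{1/e})$, and the finite Weyl group is lifted by the pinning. Representatives are unique up to the points of a torus, so Lang's theorem provides rational ones.

Fix a cocharacter $\xi$ of $\mathcal D$ with centralizer $L$. Let $N$ and $N^-$ be the unipotent subgroups contracted by $\xi$ and $\xi^{-1}$.

### 2.2 The gerbe

The following notion and construction are due to Deligne [D], Gaitsgory and Lysenko [GL] and Zhao [Z1, Z2]. We apply them to the non-reductive group scheme $\mathcal G$.

**Definition 1.** A *level* is a pointed morphism of étale stacks $c:B\mathcal G\to B^4A(1)$ over $C$.

Fix a level. Let $\varphi:\mathcal E\dashrightarrow\mathcal E'$ be an isomorphism of $\mathcal G$-torsors on $C_R$, defined off a divisor $Z$ finite over $R$. Then $c(\mathcal E)-c(\mathcal E')$, with its trivialization off $Z$, is a point of $\mathrm R\Gamma_Z(C_R,A(1))[4]$. The trace map sends it to a point of $\mathrm R\Gamma(R,A)[2]$, that is, to an $A$-gerbe $\mathfrak G(\varphi)$ on $\mathrm{Spec}\,R$. The construction commutes with base change and has three further properties.

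- $\mathfrak G(\varphi'\varphi)=\mathfrak G(\varphi')+\mathfrak G(\varphi)$, associatively.
- $\mathfrak G(\varphi)$ does not change if $Z$ is enlarged. In particular it is trivialized if $\varphi$ is an isomorphism everywhere.
- If $Z$ is a disjoint union, $\mathfrak G(\varphi)$ is the sum of the contributions of the parts.

By the theorem of Fujiwara and Gabber [BM, §6], $\mathfrak G(\varphi)$ depends only on the completion along $Z$. So we obtain a multiplicative gerbe on the loop group, trivialized on arcs, and an equivariant gerbe $\mathfrak G$ on $M$. A *lift* of a loop $g$ is a trivialization of $\mathfrak G(g)$.

We have $\mathrm R\Gamma(\mathbb A^1_X,A)=\mathrm R\Gamma(X,A)$. A morphism from $\mathbb A^1_X$ therefore identifies the restrictions of a gerbe at $0$ and at $1$. Applied to the path $a\mapsto\xi(a)n\xi(a)^{-1}$, this gives the *unipotent lift* of a loop $n$ in $N$, and similarly for $N^-$. Unipotent lifts are multiplicative and compatible with conjugation by loops in $L$. On arcs they agree with the given trivialization.

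A *twisted complex* is a constructible complex on the gerbe on which $A$ acts through $A\subset\bar{\mathbb Q}_\ell^\times$. On an étale chart where the gerbe is trivialized, it is an ordinary complex. Changing the trivialization by an $A$-torsor tensors it with the associated local system. All our complexes are twisted and have bounded support.

### 2.3 Description of the special fibre

Since $\mathrm H^2(k,A)=0$ and $\mathrm H^1(k,A)\simeq A$, the elements of $G(F_0)$ equipped with a lift form a central extension
$$1\to A\to\tilde G\to G(F_0)\to1 .$$
It is split over $K$ and over $N(F_0)$, and we regard both as subgroups of $\tilde G$. A splitting over a pro-$p$ group is unique.

A representation of $\tilde G$ is *genuine* if each $a\in A$ acts by $a$. A function is *genuine* if $f(ax)=a^{-1}f(x)$. Let $\mathcal H$ be the algebra of genuine $K$-bi-invariant functions with compact support, with product
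$$f*f'(x)=\sum_{y\in G(F_0)/K}f(y)f'(y^{-1}x).$$
The summand does not depend on the lift of $y$. Define $\tilde L$ and $\mathcal H_L$ in the same way from $\mathcal L$.

A Brylinski–Deligne cover of $G(F_0)$ of degree $n$, where necessarily $n\mid q-1$, comes from a level of $G$ over $F_0$ with $A\simeq\mu_n(k)$ [Z1]. The next lemma shows that extending it to $\mathcal G$ imposes no restriction at Iwahori level.

**Lemma 2.** *Let $K$ be an Iwahori subgroup and $c_0$ a level of $G$ over $F_0$. After enlarging $A$, the level $c_0$ extends to $\mathcal G$. Every splitting of $\tilde G$ over $K$ comes from such an extension.*

*Proof.* First, $c_0$ extends to $C^\circ$. In case (a) one spreads it out. In case (b), the relative cohomology sheaves of $BG$ on $C^\circ$ are locally constant and tame. By Abhyankar's lemma and purity, they have the same cohomology over $F_0$ as on the complement of $Z_0$ in the henselization of $C$.

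Now use the Gysin triangle of $B\mathcal G|_{Z_0}\subset B\mathcal G$, in cohomology relative to the base point. By (F2), $B\mathcal G|_{Z_0}$ has the cohomology of $B\mathbb T$. Put $\Lambda=X^*(\mathbb T)\otimes A(-1)$.

The obstruction to extending lies in $\mathrm H^3(B\mathbb T,A)=\mathrm H^1(k,\Lambda)$. It dies for larger $A$, because $\mathrm{Fr}_q-1$ is surjective on the union of the groups $\Lambda$. The group $\mathrm H^2(B\mathbb T,A)=\mathrm{Hom}(\mathbb T(k),A)=\mathrm{Hom}(K,A)$ acts on the extensions. The Gysin map followed by the trace is the identity, so a character acts by multiplying the splitting by that character, up to a sign convention. $\square$

### 2.4 Description of the generic fibre

Over $\bar F$, choose a maximal torus $T$ and a Borel subgroup containing it, and put $Y=X_*(T)$. If $G$ is quasi-split we take $T=L$ and the Borel subgroup $LN$, and we write $T_0=L_0$.

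The restriction of $c$ to $BT$ is classified by a quadratic form $Q:Y\to A(-1)$. Let $Y^\sharp$ be the kernel of its bilinear form. For a root $\alpha$, let $n_\alpha$ be the order of $Q(\alpha^\vee)$, and put $\alpha^\sharp=n_\alpha\alpha^\vee$. The dual group $\hat G\supset\hat T$ of the cover has weight lattice $Y^\sharp$, roots $\alpha^\sharp$ and coroots $\alpha/n_\alpha$. Throughout, $\rho$ is half the sum of the positive roots of $G$ itself.

Let $\mathrm{Sat}_G$ be the category of equivariant twisted perverse sheaves on $M_{\bar\eta}$. Let $\mathrm{Gr}_\lambda$ be the arc orbit of $t^\lambda$, and $S_\nu$ the semi-infinite orbit of $t^\nu$. Unipotent lifts identify $\mathfrak G|_{S_\nu}$ with the constant gerbe $\mathfrak G(t^\nu)$. We may therefore form the twisted sheaf
$$\mathrm{CT}_\nu(\mathcal A)=\mathrm H_c^{\langle2\rho,\nu\rangle}(S_\nu,\mathcal A)(\langle\rho,\nu\rangle)$$
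on the point $t^\nu$.

**Theorem 3** (twisted geometric Satake; [FL], [Re], and [Z2] in this generality). *The simple objects of $\mathrm{Sat}_G$ are the intersection complexes $\mathcal A_\lambda$ of the rank one twisted local systems on $\mathrm{Gr}_\lambda$, for $\lambda\in Y^\sharp$ dominant. For $\mathcal A\in\mathrm{Sat}_G$, the complex $\mathrm R\Gamma_c(S_\nu,\mathcal A)$ lies in degree $\langle2\rho,\nu\rangle$. The functor $\mathrm{CT}=\bigoplus_\nu\mathrm{CT}_\nu:\mathrm{Sat}_G\to\mathrm{Sat}_T$ is canonically a tensor functor. There are monoidal equivalences $\mathrm{Sat}_G\simeq\mathrm{Rep}\,\hat G$ and $\mathrm{Sat}_T\simeq\mathrm{Rep}\,\hat T$ which take $\mathcal A_\lambda$ to $V_\lambda$ and $\mathrm{CT}$ to restriction. They respect the commutativity constraints up to a sign rule.*

The signs can be read off from categorical dimensions. Hence the Galois action preserves the constraint transported from $\mathrm{Rep}\,\hat G$, and this is the constraint we use.

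Fix $\gamma\in\mathrm{Gal}(\bar F/F)$ lifting the geometric Frobenius. For a fibre functor $\omega$, put
$${}^L\!G_\gamma=\mathrm{Isom}^\otimes(\omega\circ\gamma^*,\omega).$$
This is the fibre over $\gamma$ of the $L$-group of the cover, in Tannakian form; see [Z2] for the comparison with [W]. It acts on $\omega(\mathcal A)$ whenever an isomorphism $\gamma^*\mathcal A\simeq\mathcal A$ is given.

Such an isomorphism exists on $\mathcal A_\lambda$ exactly when $\gamma$ fixes $\lambda$, and we choose one for each such $\lambda$. By the Peter–Weyl theorem, the traces on these $V_\lambda$ form a basis of the ring of $\hat G$-conjugation invariant functions on ${}^L\!G_\gamma$. If $G$ is quasi-split, $\mathrm{CT}$ commutes with $\gamma^*$ and gives an inclusion ${}^LT_\gamma\subset{}^L\!G_\gamma$.

## 3. Trace of Frobenius on twisted nearby cycles

### 3.1 Test functions

A *$\gamma$-complex* is a complex $\mathcal A$ on a geometric generic fibre, defined over some finite extension of $F$, together with an isomorphism $\gamma^*\mathcal A\simeq\mathcal A$.

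Nearby cycles are étale local and commute with tensoring by a local system on the total space. So $\mathrm R\Psi(\mathcal A)$ is defined, and it is a twisted Weil complex on the special fibre. For $x\in\tilde G$ put
$$\tau_{\mathcal A}(x)=\sum_i(-1)^i\,\mathrm{Tr}(\gamma,\mathrm R^i\Psi(\mathcal A)_x),\qquad \tau^\gamma_\lambda=\tau_{\mathcal A_\lambda}.$$
We normalize the identification $\mathrm H^1(k,A)\simeq A$ so that this function is genuine. If $\mathcal A$ is defined over $F$, the semi-simple trace is the average of $\tau_{\mathcal A}$ over all lifts $\gamma$.

**Lemma 4.** *If $\mathcal A$ and $\mathcal B$ are equivariant, then $\tau_{\mathcal A}\in\mathcal H$ and $\tau_{\mathcal A*\mathcal B}=\tau_{\mathcal A}*\tau_{\mathcal B}$.*

*Proof.* The first claim follows from (F1) and smooth base change. For the second we argue as in [HN, Lemma 22], on the convolution space $m:M\tilde\times M\to M$. The Künneth formula [I, 4.7] and smooth base change give
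$$\mathrm R\Psi(\mathcal A\tilde\boxtimes\mathcal B)=\mathrm R\Psi(\mathcal A)\tilde\boxtimes\mathrm R\Psi(\mathcal B).$$
Both statements are étale local, so they hold for twisted complexes. By multiplicativity, the gerbe on $M\tilde\times M$ is $m^*\mathfrak G$. Proper base change along $m$ can therefore be checked on charts of $M$. The Grothendieck trace formula concludes the proof. $\square$

For a torus $T$ the function is explicit, because $M$ is ind-finite over $S$. A cocharacter $\nu$ fixed by $\gamma$ gives a point of $M$ over the integers of a totally ramified extension. Let $\bar\nu\in T(F_0)/T_0$ be its reduction. An element $x\in\tilde T$ above $\bar\nu$ trivializes the gerbe along this integral point. With these trivializations,
$$\tau_{\mathcal B}(x)=\sum_{\gamma\nu=\nu,\ x\,\mapsto\,\bar\nu}\mathrm{Tr}(\gamma,\mathcal B_\nu).\tag{2}$$

### 3.2 Constant terms

Let $\mathbb G_m$ act on a scheme $X$. Write $X^0$ for the fixed locus and $X^+$ for the attractor, with the maps
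$$X^0\xleftarrow{\ b\ }X^+\xrightarrow{\ a\ }X.$$
For a gerbe $\mathfrak G$ on $X$, the action $\mathbb A^1\times X^+\to X$ identifies $a^*\mathfrak G$ with $b^*\mathfrak G$. So $b_!a^*$ is defined on twisted complexes.

For the action of $\xi$ on $M_\eta$, the fixed locus is the affine Grassmannian of $L$. An equivariant $\gamma$-complex $\mathcal A$ thus gives an equivariant $\gamma$-complex $\mathcal A_L=b_!a^*\mathcal A$ for $\mathcal L$, and a function $\tau_{\mathcal A_L}\in\mathcal H_L$.

On the special fibre, consider the genuine compactly supported functions on $\tilde G/K$. Let $\delta_x$ be the one supported on $AxK$ with value $1$ at $x$. Let $\mathcal J$ be the space of $N(F_0)$-coinvariants, and write $[f]$ for the class of $f$. Then $\mathcal J$ has one basis vector $[\delta_x]$ for each $N(F_0)$-orbit in $G(F_0)/K$. The coefficient of $[\delta_x]$ in $[f]$ is the sum of the values $f(nx)$ over that orbit.

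The group $\tilde L$ acts on $\mathcal J$ on the left and $\mathcal H$ acts on the right. These actions commute. In particular $\mathcal J^{L_0}$ is an $(\mathcal H_L,\mathcal H)$-bimodule.

Call $g$ as in (F3) *relevant* if its lifts normalize the subgroup $L_0$ of $\tilde G$. By the Iwasawa decomposition, the $[\delta_g]$ span $\mathcal J$. The group $L_0$ acts on $[\delta_g]$ by a character, which is trivial exactly when $g$ is relevant. Hence the relevant $[\delta_g]$ span $\mathcal J^{L_0}$.

**Lemma 5.** *The map $\mathcal H\to\mathcal J^{L_0}$, $f\mapsto[f]$, is injective. It is bijective if $K$ is an Iwahori subgroup.*

*Proof.* Let $I\subset K$ be an Iwahori subgroup whose alcove lies in the apartment of $\mathcal D$. Each $I$-orbit in $G(F_0)/K$ contains a point fixed by $\xi$. Given $f\neq0$, choose such a point $y$ in the support of $f$ whose Schubert cell has maximal dimension.

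Suppose $y'\in N(F_0)y$ and $f(y')\ne0$. Then $y=\lim_{a\to0}\xi(a)y'$ lies in the closure of the cell of $y'$. By maximality, $y'\in Iy$. The Iwahori factorization gives $y'=nn^-y$, with $n\in I\cap N$ and $n^-\in I\cap N^-$. The point $n^-y$ flows to $y$ both at $0$ and at $\infty$. Since $y$ has an invariant affine neighbourhood, $n^-y=y$.

The support of $f$ in $N(F_0)y$ is therefore $(I\cap N)y$. The coefficient of $[\delta_y]$ in $[f]$ is a positive multiple of $f(y)$, so $[f]\neq0$.

Now let $K=I$. A relevant $g$ supports an element of $\mathcal H$, because $I\cap gIg^{-1}$ is generated by $L_0$ and a pro-$p$ group. By the argument above, the class of this element is a nonzero multiple of $[\delta_g]$, plus terms with smaller cells. Induction on the dimension gives surjectivity. $\square$

Let $\Delta$ be the modulus character of $LN$. Suppose $K$ is an Iwahori subgroup and $x\in\tilde L$ normalizes $L_0$. Define the *Bernstein element* $\theta_x\in\mathcal H$ by
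$$[\theta_x]=\Delta(x)^{-1/2}[\delta_x].$$
For the trivial cover, this is the usual description of Bernstein's elements; compare [HKP].

## 4. Statement of the main result

### 4.1 General groups

Let $\sigma$ be an irreducible genuine smooth representation of $\tilde L$ with $\sigma^{L_0}\ne0$. Let $\mathrm{Ind}(\sigma)$ be its normalized parabolic induction to $\tilde G$.

**Theorem 6.** *Let $\mathcal A$ be an equivariant $\gamma$-complex on $M_{\bar\eta}$.*

1. *The function $\tau_{\mathcal A}$ is central in $\mathcal H$. It is the unique element of $\mathcal H$ with $[\tau_{\mathcal A}]=\tau_{\mathcal A_L}\cdot[\delta_1]$.*
2. *It acts on $\mathrm{Ind}(\sigma)^K$ by the scalar by which $\Delta^{1/2}\tau_{\mathcal A_L}$ acts on $\sigma^{L_0}$.*
3. *Let $\pi$ be an irreducible genuine representation of $\tilde G$ with $\pi^K\neq0$. There is a unique closed $\hat G$-orbit $s_\pi(\gamma)\subset{}^L\!G_\gamma$ such that every $\tau^\gamma_\lambda$ acts on $\pi^K$ by $(-1)^{2\langle\rho,\lambda\rangle}\mathrm{Tr}(s_\pi(\gamma),V_\lambda)$.*
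4. *Let $G$ be quasi-split. Let $s_\sigma(\gamma)\subset{}^LT_\gamma$ be the parameter of $\sigma$, which is determined by formula (2). Then $\tau^\gamma_\lambda$ acts on $\mathrm{Ind}(\sigma)^K$ by $(-1)^{2\langle\rho,\lambda\rangle}\mathrm{Tr}(s_\sigma(\gamma),V_\lambda)$.*

### 4.2 Split groups

Let $G$ be split, with simple roots $\alpha_i$ and root homomorphisms $x_{\pm\alpha_i}$ over $C^\circ$. Put $n_i=n_{\alpha_i}$. For a simple root $\alpha$ and an invertible $f$, use unipotent lifts to define
$$w_\alpha(f)=x_{-\alpha}(f)\,x_\alpha(-f^{-1})\,x_{-\alpha}(f),\qquad h_\alpha(f)=w_\alpha(1)^{-1}w_\alpha(f).$$
Then $h_\alpha(f)$ is a lift of $\alpha^\vee(f)$. Write $h_i=h_{\alpha_i}$.

Identify $k^\times$ with $\mu_{q-1}(F)$. There is a unique $v_\gamma\in k^\times$ such that $\gamma$ fixes the $(q-1)$-th roots of $-v_\gamma\varpi$. Put $u_\gamma=v_\gamma u$.

Let $\lambda\in Y^\sharp$ be dominant, and choose a lift $\dot\lambda\in\tilde T$ of $u^\lambda$. It extends to a lift of $t^\lambda$ over $S$. Define $\mathcal A_\lambda$ over $F$ by requiring its stalk at this lift to be $\bar{\mathbb Q}_\ell[2\langle\rho,\lambda\rangle](\langle\rho,\lambda\rangle)$. For $\nu=\lambda-\sum r_i\alpha_i^\sharp$, put
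$$e_\nu(\gamma)=\prod_ih_i(u_\gamma^{\,n_i})^{-r_i}\cdot\dot\lambda\ \in\tilde T .$$
The proof will show that these factors normalize $T_0$ and commute modulo $T_0$.

**Theorem 7.** *Let $m_\lambda(\nu)$ be the multiplicity of $\nu$ in the representation $V_\lambda$ of $\hat G$. Then $\tau^\gamma_\lambda$ is the unique element of $\mathcal H$ with*
$$[\tau^\gamma_\lambda]=(-1)^{2\langle\rho,\lambda\rangle}\sum_\nu m_\lambda(\nu)\,q^{\langle\rho,\nu\rangle}\,[\delta_{e_\nu(\gamma)}].$$
*If $K$ is an Iwahori subgroup, this says that $\tau^\gamma_\lambda=(-1)^{2\langle\rho,\lambda\rangle}\sum_\nu m_\lambda(\nu)\,\theta_{e_\nu(\gamma)}$.*

Let $e_\nu$ be the value of $e_\nu(\gamma)$ when $v_\gamma=1$. Define $\chi_i:k^\times\to A$ by
$$h_i((vu)^{n_i})\in\chi_i(v)\,h_i(u^{n_i})\,T_0,$$
and put $\chi_\nu=\prod_i\chi_i^{r_i}$.

**Corollary 8.** *Let $K$ be an Iwahori subgroup. The $\chi_i$ are characters, and*
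$$\mathrm{Tr}^{ss}(\mathrm{Fr}_q,\mathrm R\Psi(\mathcal A_\lambda))=(-1)^{2\langle\rho,\lambda\rangle}\sum_{\nu\,:\ \chi_\nu=1}m_\lambda(\nu)\,\theta_{e_\nu}.$$
*Suppose moreover that $h_i(k^\times)\subset T_0$ for all $i$. Then (1) holds with the multiplicities of $\hat G$, and with the central functions $z_{\lambda'}=\sum_{\nu\in W\lambda'}\theta_{e_\nu}$.*

The last hypothesis holds whenever the level is pulled back from the split reductive group over $C$.

### 4.3 Reduction to two propositions

**Proposition 9.** *For every equivariant $\gamma$-complex $\mathcal A$ and every $j\in\mathcal J^{L_0}$,*
$$j*\tau_{\mathcal A}=\tau_{\mathcal A_L}\cdot j .$$

**Proposition 10.** *Let $G$ be split. The function of $\mathrm{CT}_\lambda(\mathcal A_\lambda)$ in $\mathcal H_T$ is $\delta_{\dot\lambda}$. If $\alpha$ is simple and $\langle\alpha,\lambda\rangle\ge2n_\alpha$, the function of $\mathrm{CT}_{\lambda-\alpha^\sharp}(\mathcal A_\lambda)$ is $\delta_x$, where $x=h_\alpha(u_\gamma^{n_\alpha})^{-1}\dot\lambda$.*

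These are proved in sections 5 and 6. We first deduce the results above.

*Proof of Theorem 6.* Write $\tau=\tau_{\mathcal A}$ and $\tau_L=\tau_{\mathcal A_L}$. Proposition 9 with $j=[\delta_1]$ gives $[\tau]=\tau_L\cdot[\delta_1]$. For $f\in\mathcal H$, it then gives
$$[\tau*f]=\tau_L\cdot[f]=[f*\tau].$$
Part 1 follows from Lemma 5. Applied to $\mathcal L$, it shows that $\tau_L$ is central in $\mathcal H_L$.

An element $\phi\in\mathrm{Ind}(\sigma)^K$ is the same as an $\tilde L$-linear map $\mathcal J\to\sigma\otimes\Delta^{1/2}$, given by $[\delta_x]\mapsto\phi(x)$. The algebra $\mathcal H$ acts on such maps through its action on $\mathcal J$. A nonzero map of this kind is surjective, hence nonzero on $L_0$-invariants. So $\phi$ is determined by its restriction to $\mathcal J^{L_0}$, and Proposition 9 gives part 2.

The parity of $2\langle\rho,\lambda\rangle$ is constant on connected components and additive under convolution. By Theorem 3 and Lemma 4, the rule
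$$\mathrm{Tr}(\,\cdot\,,V_\lambda)\longmapsto(-1)^{2\langle\rho,\lambda\rangle}\tau_\lambda^\gamma$$
is therefore an algebra homomorphism from the invariant functions on ${}^L\!G_\gamma$ to the centre of $\mathcal H$. Compose it with the central character of $\pi^K$. The result is a point of the invariant-theoretic quotient, that is, a closed orbit. This proves part 3.

If $G$ is quasi-split, then
$$(\mathcal A_\lambda)_T=\bigoplus_\nu\mathrm{CT}_\nu(\mathcal A_\lambda)[-\langle2\rho,\nu\rangle](-\langle\rho,\nu\rangle).$$
Functoriality along $2\rho:T\to\mathbb G_m$ gives $\Delta(\bar\nu)=q^{-\langle2\rho,\nu\rangle}$. Hence
$$\Delta^{1/2}\tau_{(\mathcal A_\lambda)_T}=(-1)^{2\langle\rho,\lambda\rangle}\,\tau_{\mathrm{CT}(\mathcal A_\lambda)}.\tag{3}$$
By part 3 for $T$, the function $\tau_{\mathrm{CT}(\mathcal A_\lambda)}$ acts on $\sigma^{T_0}$ by $\mathrm{Tr}(s_\sigma(\gamma),V_\lambda)$. Part 4 now follows from part 2. $\square$

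*Proof of Theorem 7.* An element $g\in{}^LT_\gamma$ acts on $\hat G$ by conjugation. This automorphism is the identity on $\hat T$, because $\gamma$ acts trivially on $Y^\sharp$. So it multiplies the root space of $-\alpha_i^\sharp$ by a scalar $c_i(g)$, which does not depend on $\lambda$.

Let $c_\lambda(g)$ be the scalar by which $g$ acts on the highest weight line of $V_\lambda$. This line generates $V_\lambda$ under the simple lowering operators. Hence $g$ acts on the whole weight space of $\nu=\lambda-\sum r_i\alpha_i^\sharp$ by
$$c_\lambda(g)\prod_ic_i(g)^{r_i}.$$

Apply the homomorphism from functions on ${}^LT_\gamma$ to the centre of $\mathcal H_T$ constructed in the previous proof. By Proposition 10 it sends $c_\lambda$ to $\delta_{\dot\lambda}$. The same proposition, for one sufficiently regular $\lambda$, shows that it sends $c_i$ to $\delta_{h_i(u_\gamma^{n_i})^{-1}}$. In particular these functions are central in $\mathcal H_T$, which proves the assertion made before the theorem. We obtain
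$$\tau_{\mathrm{CT}(\mathcal A_\lambda)}=\sum_\nu m_\lambda(\nu)\,\delta_{e_\nu(\gamma)}.$$
Now use (3) and part 1 of Theorem 6. $\square$

*Proof of Corollary 8.* We have $\theta_{e_\nu(\gamma)}=\chi_\nu(v_\gamma)^{-1}\theta_{e_\nu}$. Multiplying $\gamma$ by an element of inertia multiplies $v_\gamma$ by a surjective tame character. By Proposition 10, $\chi_i(v_\gamma)^{-1}$ is the value at $\gamma$ of a Galois character. Since also $\chi_i(1)=1$, the map $\chi_i$ is a character. Averaging over $\gamma$ gives the first formula.

If $h_i(k^\times)\subset T_0$, then $\chi_i=1$, by the last paragraph of section 6. Grouping the weights into Weyl orbits gives (1). Apply this also to each dominant weight $\lambda'$ of $V_\lambda$, with the lift $e_{\lambda'}$. The $z_{\lambda'}$ are then obtained from central functions by inverting a unitriangular matrix, so they are central. $\square$

## 5. Proof of Proposition 9

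### 5.1 Hyperbolic localization

We use the following theorem of Richarz [Ri]. Let $X$ be of finite type over a henselian trait, with an étale locally linearizable action of $\mathbb G_m$. Let $\mathcal A$ be an ordinary complex on $X_\eta$ whose pull-backs under the action and the projection are isomorphic. Then the natural map
$$b_!a^*\,\mathrm R\Psi(\mathcal A)\longrightarrow\mathrm R\Psi(b_!a^*\mathcal A)$$
is an isomorphism.

**Lemma 11.** *Let $X$ be a separated $S$-scheme of finite type with a $\mathbb G_m$-action, covered by invariant affine open sets. Let $\mathfrak G$ be an equivariant $A$-gerbe on $X$, and $\mathcal A$ an equivariant twisted $\gamma$-complex. Then for $x\in X^0(k)$,*
$$\sum_{y\in X^+(k),\ b(y)=x}\mathrm{Tr}(\gamma,\mathrm R\Psi(\mathcal A)_y)=\mathrm{Tr}(\gamma,\mathrm R\Psi(b_!a^*\mathcal A)_x).$$
*All traces are taken with respect to one trivialization of $\mathfrak G_x$.*

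*Proof.* An invariant open neighbourhood of a fixed point contains every point which flows to it. So we may assume that $X$ is affine. Both sides are unchanged if we replace $X/\!/\mathbb G_m$ by an étale neighbourhood of the image of $x$ with residue field $k$. By Lemma 12 below, we may then choose a trivialization of $\mathfrak G$ on $X$.

The two pull-backs of this trivialization to $\mathbb G_m\times X$ differ by an $A$-torsor which is trivial on $1\times X$. Such torsors are classified by $\mathrm H^0(X,A(-1))$. So this torsor is killed by replacing the action with its $|A|$-th power, which changes neither $X^0$ nor $X^+$.

Now $\mathcal A$ is an ordinary complex, and Richarz's theorem applies to it over a finite extension of $F$. The isomorphism is built from base change maps, so it commutes with $\gamma$. The trace formula on $b^{-1}(x)$ finishes the proof. $\square$

### 5.2 Conjugation by a relevant element

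It suffices to prove Proposition 9 for $j=[\delta_g]$ with $g$ relevant. Put $\xi'=g^{-1}\xi g$ and $N'=g^{-1}Ng$. Let $M_L$ be the analogue of $M$ for $\mathcal L$. The homomorphism $\mathcal L\to\mathcal G$, $l\mapsto g^{-1}lg$, induces a map
$$i_g:M_L\longrightarrow M .$$
This map is ind-proper and injective on geometric points, and it lands in the fixed locus of $\xi'$. Over $\eta$ it identifies $M_L$ with that fixed locus.

*The gerbes.* Let $(\mathcal E,\varphi)$ be a point of $M_L$. The element $g$ gives an isomorphism $g_{\mathcal E}:i_g(\mathcal E)\dashrightarrow i_1(\mathcal E)$ off $Z_0$. The trivialization of $i_g(\mathcal E)$ is $g^{-1}\circ\varphi\circ g_{\mathcal E}$. Therefore
$$\mathfrak G(i_g\varphi)=\mathfrak G(\varphi)+\bigl(\mathfrak G(g_{\mathcal E})-\mathfrak G(g)\bigr).$$

The term in parentheses depends only on the restriction of $\mathcal E$ to the formal neighbourhood of $Z_0$. It is a pointed gerbe on the classifying stack of the arc group of $\mathcal L$ along $Z_0$. By (F2), such gerbes are classified by the reduced cohomology group $\mathrm H^2(B\mathbb T,A)=\mathrm{Hom}(\mathbb T(k),A)$. The character in question is the ratio between the splitting of $L_0$ and its conjugate by $g$. It is trivial because $g$ is relevant.

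The pointed trivialization gives an isomorphism
$$i_g^*\mathfrak G\simeq\mathfrak G\tag{4}$$
over all of $M_L$. On $k$-points, (4) is the map $l\mapsto g^{-1}lg$ on $\tilde L$.

*The complexes.* Over $\eta$, the sections $Z_0$ and $Z_1$ are disjoint. So $\varphi$ trivializes $\mathcal E$ near $Z_0$, and $g$ is an arc along $Z_1$. Thus over $\eta$, the map $i_g$ is $i_1$ followed by the action of the arc $g^{-1}$, and (4) is the isomorphism given by the equivariance of $\mathfrak G$.

This arc carries the action of $\xi$ to that of $\xi'$. It preserves $\mathcal A$, and it is $F$-rational. Hence the hyperbolic localization of $\mathcal A$ for $\xi'$ is the $\gamma$-complex $i_{g*}\mathcal A_L$. By proper base change, its nearby cycles are $i_{g*}\mathrm R\Psi(\mathcal A_L)$.

*The functions.* Apply Lemma 11 to the action of $\xi'$ on an invariant projective subscheme of $M$ containing the support of $\mathcal A$. By the Iwasawa decomposition, the $k$-points of $M$ which flow to a fixed $k$-point $x$ are those of $N'(F_0)x$. The identification of gerbes along the flow is multiplication by the unipotent lift, since both are defined by the same path.

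So the sum of $\tau_{\mathcal A}$ over $N'(F_0)x$ equals $\tau_{\mathcal A_L}(l)$ if $x=g^{-1}lg$ with $l\in\tilde L$. It vanishes for all other $N'(F_0)$-orbits. Translating on the left by $g$ gives
$$[\delta_g*\tau_{\mathcal A}]=\sum_{l\in L(F_0)/L_0}\tau_{\mathcal A_L}(l)\,[\delta_{lg}]=\tau_{\mathcal A_L}\cdot[\delta_g].\qquad\square$$

### 5.3 Appendix

**Lemma 12.** *Let $R=\bigoplus_{i\in\mathbb Z}R_i$ be a graded $\mathcal O$-algebra of finite type. Let $\pi:X=\mathrm{Spec}\,R\to B=\mathrm{Spec}\,R_0$ be the quotient map, and let $x\in X(k)$ be a fixed point. Every $A$-gerbe on $X$ becomes trivial over an étale neighbourhood of $\pi(x)$ with residue field $k$.*

*Proof.* We first show that $\mathrm R\pi_*A$ commutes with base change. Let $j:X\to\bar X$ be the inclusion of $X$ into its closure in
$$\mathrm{Proj}\,R_{\ge0}[z]\times_B\mathrm{Proj}\,R_{\le0}[z],$$
where the second factor has the opposite grading and $\deg z=1$. The scheme $\bar X$ is proper over $B$. It is covered by $X$, by the charts $\mathrm{Spec}\,(R_f)_{\le0}$ for $f$ homogeneous of degree $d>0$, and by the symmetric charts for $d<0$. By proper base change, it suffices to treat $\mathrm Rj_*A$ on one such chart.

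Let $Z\subset X$ be defined by $f=1$. The action map $\mathbb G_m\times Z\to\mathrm{Spec}\,R_f$ is a $\mu_d$-torsor. It extends to a finite map
$$(\mathbb P^1-0)\times Z\to\mathrm{Spec}\,(R_f)_{\le0}.$$
The fibre powers of the torsor are the schemes $\mathbb G_m\times Z\times\mu_d^r$. By descent along finite surjections, we are reduced to the constant sheaf and the open immersions
$$\mathbb G_m\times Z\times\mu_d^r\subset(\mathbb P^1-0)\times Z\times\mu_d^r.$$
For these, the direct image commutes with any base change on $Z$, hence on $B$.

Now consider the geometric fibre of $\pi$ through $x$. If $f$ and $f'$ have degrees $d>0$ and $-d'<0$, then $f^{d'}f'^{\,d}$ lies in $R_0$ and vanishes at $x$. So the fibre is the union of two cones, contracted to $x$ by the action and by its inverse, and meeting only in $x$. It therefore has the cohomology of a point.

Let $B^h$ be the henselization of $B$ at $\pi(x)$. We conclude that
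$$\mathrm H^2(X\times_BB^h,A)=\mathrm H^2(k,A)=0.$$
Passing to the limit over étale neighbourhoods proves the lemma. $\square$

## 6. Proof of Proposition 10

A calculation in rank one is also what pins down the dual group in [Z2]. Here we must follow the resulting trivialization of the gerbe into the special fibre.

### 6.1 The generic fibre

Put $d=\langle2\rho,\lambda\rangle$, $n=n_\alpha$ and $m=\langle\alpha,\lambda\rangle$. Write $\mathcal A_\lambda|_{\mathrm{Gr}_\lambda}=\mathcal F[d](d/2)$. Let $\nu$ be $\lambda$ or $\lambda-n\alpha^\vee$, and put $\Omega=S_\nu\cap\mathrm{Gr}_\lambda$, with its reduced structure.

By [MV] (see [Zhu, §5.3] for an arbitrary base field), a nonempty intersection $S_\nu\cap\mathrm{Gr}_\mu$ has pure dimension $\langle\rho,\mu+\nu\rangle$. The number of its components is the corresponding weight multiplicity for the ordinary dual group. For $\Omega$ this multiplicity is $1$, so $\Omega$ is geometrically irreducible.

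On a smaller orbit $\mathrm{Gr}_\mu$, the stalks of $\mathcal A_\lambda$ lie in degrees less than $-\langle2\rho,\mu\rangle$. Such orbits contribute to $\mathrm R\Gamma_c(S_\nu,\mathcal A_\lambda)$ only in degrees less than $\langle2\rho,\nu\rangle$. We obtain a surjection
$$\mathrm H_c^{2\dim\Omega}(\Omega,\mathcal F)(\dim\Omega)\longrightarrow\mathrm{CT}_\nu(\mathcal A_\lambda).$$
By Theorem 3, the target has rank one. So the rank one local system $\mathcal F$ is geometrically constant on the smooth locus of $\Omega$. For every smooth point $y\in\Omega(F)$, we get a Galois equivariant isomorphism
$$\mathrm{CT}_\nu(\mathcal A_\lambda)\simeq\mathcal F_y,\tag{5}$$
where the gerbes at $y$ and $t^\nu$ are identified by the unipotent lift. For $\nu=\lambda$, the variety $\Omega$ is an affine space and we take $y=t^\lambda$. With (2), this proves the first assertion.

Now let $\nu=\lambda-n\alpha^\vee$. Let $v\in k^\times$ and put $f=(vt)^n$. The definitions of $w_\alpha$ and $h_\alpha$ give
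$$x_\alpha(-f^{-1})=x_{-\alpha}(-f)\,w_\alpha(f)\,x_{-\alpha}(-f),\qquad w_\alpha(f)\,h_\alpha(f)^{-1}=w_\alpha(1).$$
Moving the last factor $x_{-\alpha}(-f)$ past the torus element, we find
$$x_\alpha(-f^{-1})\,h_\alpha(f)^{-1}\,t^\lambda=x_{-\alpha}(-f)\,w_\alpha(1)\;t^\lambda\;x_{-\alpha}(-f^{-1}t^m).\tag{6}$$
This is an identity of lifted loops along $Z_1$ over $F$. Indeed, it uses only that unipotent lifts are multiplicative and compatible with conjugation by the torus.

On the right of (6), every factor except $t^\lambda$ is an arc with its given trivialization. So (6) defines a point $y\in\Omega(F)$ with a lift. By equivariance, Galois acts trivially on $\mathcal F_y$ for this lift.

We check that $y$ is a smooth point of $\Omega$. The arcs of the Borel subgroup of $G_{\mathrm{ad}}$ act on $\Omega$. The orbit of $y$ contains all points $x_\alpha(f')t^\nu$ with $f'$ of valuation $-n$, and these form a family of dimension $m-n$. Each of them is a translate of $t^\lambda$ by an arc of the Levi subgroup attached to $\alpha$. So the arcs of the unipotent radical of the corresponding parabolic add $\langle2\rho-\alpha,\lambda\rangle=d-m$ dimensions. The total is $d-n=\dim\Omega$. Hence the orbit is open, and $y$ is smooth.

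By (5), Galois acts trivially on $\mathrm{CT}_\nu(\mathcal A_\lambda)$ for the lift $h_\alpha(f)^{-1}t^\lambda$, where $h_\alpha(f)$ is computed along $Z_1$.

### 6.2 Passage to the special fibre

The root homomorphisms are defined over $C^\circ$. We can therefore also compute $h_\alpha(f)$ along $Z_0\cup Z_1$, and this gives a lift of $\alpha^\vee(f)$ over all of $S$. Its restriction to $s$ is $h_\alpha((vu)^n)\in\tilde T$. Over $\eta$, it is the sum of the lift along $Z_1$ used above and a contribution from $Z_0$.

Over $\eta$, the loop $\alpha^\vee(f)$ is an arc of $\mathcal G$ along $Z_0$, so its gerbe there is already trivialized. The contribution from $Z_0$ is thus an $A$-torsor on $\eta$, which we now identify.

For a variable arc $f'$ of $\mathbb G_m$ along $Z_0$, compare the lift $h_\alpha(f')$ with the given trivialization on arcs. This defines an $A$-torsor on the arc group of $\mathbb G_m$ over $\mathcal O$, trivial at $f'=1$. By homotopy invariance, it is pulled back under $f'\mapsto f'(0)$ from a torsor $\mathcal K_\alpha$ on $\mathbb G_{m,\mathcal O}$. Torsors on $\mathbb G_{m,\mathcal O}$ trivial at $1$ are classified by
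$$\mathrm H^0(\mathcal O,A(-1))=\mathrm{Hom}(\mu_{q-1},A).$$
So $\mathcal K_\alpha$ is a push-out of the $(q-1)$-th power covering.

Our torsor on $\eta$ is the fibre of $\mathcal K_\alpha$ at $f|_{u=0}=(-v\varpi)^n$. Take $v=v_\gamma$. Then $\gamma$ acts trivially on this fibre, by the definition of $v_\gamma$. The two lifts of $\alpha^\vee(f)$ over $\eta$ therefore give the same trace of $\gamma$, namely $1$. By (2), the function of $\mathrm{CT}_\nu(\mathcal A_\lambda)$ takes the value $1$ at $h_\alpha(u_\gamma^n)^{-1}\dot\lambda$. This proves Proposition 10. $\square$

Finally, suppose that $h_\alpha(k^\times)\subset T_0$. Then $\mathcal K_\alpha$ is trivial at every $k$-point, hence trivial. The argument above then applies with every $v\in k^\times$. So the class of $h_\alpha((vu)^n)$ modulo $T_0$ does not depend on $v$, as was used in Corollary 8.
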